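\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{clm}
\renewcommand{\theclm}{\Alph{clm}}
\newenvironment{clm}{\refstepcounter{clm}\par\medskip\noindent{\it Claim~\theclm.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclm.~}}{$\,\triangleleft$\par\medskip}
\newcommand{\capt}{\mathrm{capt}}
\newcommand{\RACE}{\textsc{Racetrack}}

\title{On slow pursuit and\\ the capture time of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Three cops can catch a robber on every planar graph, and they can do so in
linear time. We study how long the game can last on a planar graph with $n$
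vertices when it is played with the least number of cops that suffices.
Counting positions gives the upper bound $O(n^3)$ for two cops. We show that
this bound is tight: there are planar graphs with cop number~2 and capture
time $\Omega(n^3)$. This answers a question of Bonato and Mohar, who pointed
out that not even a planar graph with capture time greater than $n$ was known.

Our graphs have maximum degree~5, and all of them are subdivisions of one
fixed graph. The cops win by chasing the robber around a cycle while one of
them runs on a second cycle that is shorter by one edge. This cop needs
linearly many laps to build up a lead, and spending the lead brings his partner
just one step closer to the robber.
\end{abstract}

\section{Introduction}

In the game of \emph{Cops and Robbers}~\cite{Quilliot,NW,AF}, a team of cops
pursues a robber along the edges of a connected graph $G$. The \emph{cop
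number} $c(G)$ is the size of the smallest team that can always catch her. The
\emph{capture time} $\capt(G)$, introduced in~\cite{BGHK}, is the number of
rounds that a team of this size needs if both sides play optimally. Throughout,
$n$ denotes the number of vertices of~$G$.

For unrestricted graphs the worst case is well understood. If $c(G)=1$ and
$n\ge7$, then $\capt(G)\le n-4$, and this is attained by planar
graphs~\cite{BGHK,Gavenciak}. If $c(G)=k$, then $\capt(G)=O(n^{k+1})$, because
no position is repeated in an optimal play~\cite{BI}. Brandt, Emek, Uitto and
Wattenhofer~\cite{BEUW} and, independently, Kinnersley~\cite{Kinnersley} proved
that this bound is tight for every fixed $k\ge2$.

The most studied class in this area is that of planar graphs, which have cop
number at most~3 by the theorem of Aigner and Fromme~\cite{AF}. Three cops win
on a planar graph within $O(n^2)$ rounds~\cite{BPPR}, and in fact within $2n$
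rounds, as shown by Pisantechakool and Tan~\cite{PT}. Two cops win on a grid in
about half its diameter~\cite{Mehrabian}. The survey of Bonato and
Mohar~\cite{BM} lists the following among the main open problems on the game on
surfaces.

\begin{quote}
Determine a tight bound on the capture time of planar graphs with cop number 2
and~3.
\end{quote}

For cop number~3 the linear bound is easily seen to have the right order. For
cop number~2 there was a gap between linear and cubic. Bonato and Mohar remark
that no planar graph with $\capt(G)>n$ is known, and we are not aware of one in
the later literature. Our main result, Theorem~\ref{thm:main} in
Section~\ref{sec:time}, provides planar graphs with cop number~2 and capture
time $\Omega(n^3)$. The maximum capture time of a planar graph is therefore
$\Theta(n^3)$, and a third cop can cut the length of the game from cubic to
linear.

A long game requires that the cops have little freedom. In
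\cite{BEUW,Kinnersley} they are kept busy by escape routes that they must not
leave open, and we use this idea as well. Its implementation has to be quite
different. Kinnersley's graphs, for instance, control the players in every
single round by means of large complete bipartite subgraphs. Our graphs, which
we call \RACE\ graphs, have a bounded number of vertices of degree greater
than~2, so most of the time the players just run along long paths. The progress
of the cops can then be recorded only in the distances between the players.

We use two such distances as the digits of a counter. The robber runs around a
cycle of length $L$, followed by one cop, the \emph{chaser}. The other cop, the
\emph{guard}, has to protect six exits, and for this he runs around a cycle of
length $L-1$. His lead over the robber grows by one in each lap. After
$\Theta(L)$ laps it is large enough for him to take a shortcut and bar the
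robber's way. She evades him by a detour that is one edge longer, so the chaser
gains one step. The guard must then hurry back to an exit and loses his lead.
As the chaser starts $\Theta(L)$ steps behind, the game lasts $\Theta(L^3)$
rounds.

Running two tokens synchronously around cycles of coprime lengths is a known
way to obtain a game of quadratic length; Berkholz and Verbitsky~\cite{BV} use
it for the existential 2-pebble game. The exits lead to subdivided copies of a
dodecahedron with one edge removed, where the robber defends herself by the
girth argument of~\cite{AF}. A subdivided dodecahedron is used for evasion also
in~\cite{HJUZ}. What we need in addition is that two cops can expel her from
such a copy through a prescribed gate. This lets the robber spoil every
shortcut to victory without making her invincible.

Section~\ref{sec:prelim} recalls the game and the technique of guarding a path.
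The \RACE\ graphs are defined in Section~\ref{sec:example}. In
Section~\ref{sec:cops} we show that two cops win on them, and in
Section~\ref{sec:time} that they cannot win quickly. Published results are used
only for the matching upper bounds.

\section{Preliminaries}\label{sec:prelim}

The graphs on which the game is played are finite, simple and connected. We
write $d(u,v)$ for the distance in the whole graph and $d_P(u,v)$ for the
distance along a path~$P$.

First the cops and then the robber choose their initial vertices. In each
\emph{round}, every cop moves to an adjacent vertex or stays, and then the
robber does the same. She is \emph{captured} when she shares a vertex with a
cop. We refer to a cop as he and to the robber as she. Her current position is
denoted by~$r$. Unless stated otherwise, we look at the game at the moments
when the cops have just moved.

A map $\varphi$ between graphs is \emph{nonexpanding} if it takes adjacent
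vertices to adjacent or equal ones. The \emph{shadow} $\varphi(r)$ then moves
like a robber, and a cop who has reached the shadow can stay on it.

Suppose that the robber is \emph{confined} to a set of vertices $Y$, that is,
she is in $Y$ and will be captured at once if she leaves it. Let $d_Y(r,v)$ be
the least length of a path from $r$ to $v$ whose vertices, except possibly $v$,
lie in $Y$; it is infinite if there is no such path. A cop \emph{protects} $v$
if after each of his moves he is within distance $d_Y(r,v)$ of $v$. In this
case the robber cannot enter $v$ without being captured. The cop can walk to
$v$ along a shortest path and protect it all the time. A cop \emph{guards} a
path $P$ if after each of his moves he is at a vertex $w$ of $P$ with
$d_P(w,v)\le d_Y(r,v)$ for all $v\in P$. These properties persist if $Y$ is
replaced by a smaller set.

We call $P$ \emph{taut} for $Y$ if every path between vertices $u,v\in P$ with
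all inner vertices in $Y$ has length at least $d_P(u,v)$. We need the following
form of the isometric path lemma of Aigner and Fromme~\cite{AF}.

\begin{lemma}\label{lem:guard}
Let the robber be confined to $Y$, and let $P$ be taut for~$Y$.
\begin{enumerate}
\item A cop can start guarding $P$ after finitely many rounds.
\item If he is currently guarding a path $P'$, and $Q$ is a common subpath of
$P$ and $P'$, then he can do so while protecting all vertices of~$Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subpath $Q$ of $P$, let $I_Q(r)$ be the set of all $w\in P$ such that
$d_P(w,v)\le d_Y(r,v)$ for every $v\in Q$. This is an intersection of intervals
of $P$, any two of which meet by tautness. Hence $I_Q(r)$ is a nonempty
interval. Its ends shift by at most one when the robber moves within~$Y$.

{\bf 1.} The cop walks to $P$ and then steps towards $I_P(r)$ in every round.
As long as he misses this interval, he keeps moving in the same direction. Thus
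he reaches it, and from then on he can stay in it.

{\bf 2.} The cop first walks along $P'$ until he is on $Q$. Each step brings
him closer to all vertices of $Q$, so he protects them and ends up in $I_Q(r)$.
Then he proceeds as in part~1. Since $I_P(r)\subseteq I_Q(r)$, he remains
in~$I_Q(r)$.
\end{proof}

The known upper bounds can be summarized as follows.

\begin{theorem}\label{thm:upper}
Let $G$ be a connected planar graph with $n\ge7$ vertices.
\begin{enumerate}
\item $c(G)\le3$, and three cops can capture the robber within $2n$
rounds~{\rm\cite{AF,PT}}.
\item If $c(G)=1$, then $\capt(G)\le n-4$~{\rm\cite{BGHK,Gavenciak}}.
\item If $c(G)=2$, then $\capt(G)\le n\binom{n+1}2$~{\rm\cite{BI,Kinnersley}}.
\end{enumerate}
\end{theorem}

\section{An example of slow pursuit}\label{sec:example}

The construction depends on an integer $t\ge4$. We set
$$
h=8t\qquad\text{and}\qquad a=8h=64t.
$$

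\subsection{Havens}

The dodecahedron has vertices $u_j,v_j$ and edges $u_ju_{j+1}$, $u_jv_j$,
$v_jv_{j+2}$, where $j\in\mathbb{Z}_{10}$. It is planar and cubic and has
girth~5. The \emph{haven} $H$ is obtained by deleting the edge $v_8v_0$ and
replacing each of the other 29 edges by a path of length $2t$, called a
\emph{link}; see Fig.~\ref{fig:haven}. The 20 original vertices are the
\emph{nodes} of $H$. We call $x=v_0$ the \emph{outer gate} and $y=v_8$ the
\emph{inner gate}. The distance between the gates is four links, that is,~$h$.
Every vertex of $H$ is within distance $2h$ of~$x$.

\begin{figure}
\centering
\begin{tikzpicture}[scale=1.15,
  nd/.style={circle,draw,fill=white,inner sep=1pt,font=\scriptsize}]
\foreach \j in {0,2,4,6,8}{
  \node[nd] (v\j) at (36*\j-54:2.9) {$v_{\j}$};
  \node[nd] (u\j) at (36*\j-54:1.95) {$u_{\j}$};}
\foreach \j in {1,3,5,7,9}{
  \node[nd] (u\j) at (36*\j-54:1.55) {$u_{\j}$};
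  \node[nd] (v\j) at (36*\j-54:0.75) {$v_{\j}$};}
\foreach \j in {0,...,9}{\draw (u\j)--(v\j);}
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u5)--(u6)--(u7)--(u8)--(u9)--(u0);
\draw (v1)--(v3)--(v5)--(v7)--(v9)--(v1);
\draw (v0)--(v2)--(v4)--(v6)--(v8);
\node at (-54:3.35) {$x$};
\node at (234:3.35) {$y$};
\end{tikzpicture}
\caption{The haven. Every line is a link of length $2t$.}
\label{fig:haven}
\end{figure}

\begin{lemma}\label{lem:haven}
Attach a pendant path to $H$ at $y$. Suppose that two cops stand on $x$ and the
robber is anywhere else in this graph. Then the cops can capture her in such a
way that she never gets to $x$ without being captured, and one of the cops never
leaves~$H$.
\end{lemma}

\begin{proof}
The cops guard a sequence of paths, using Lemma~\ref{lem:guard}. We specify a
path by its nodes. Each pair of guarded paths splits the robber's territory
into one main component and the interiors of some links. In all cases below,
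the two ends of such a link are guarded by different cops. If the robber is
inside such a link, then each cop walks to his end of it, and one of them walks
along the link and captures her. We can therefore assume that she is always in
the main component.

{\bf 1.} The first cop guards $P_1=v_0u_0u_1v_1v_3$ and the second guards
$P_2=v_0v_2u_2u_3$. Both are shortest paths, and $x$ stays protected while the
cops take up their positions. The links $u_1u_2$ and $v_3u_3$ are split off.
The main component $Y_1$ contains the nodes $u_j,v_j$ with $4\le j\le9$. It is
attached by the links $u_0u_9$, $v_1v_9$, $v_3v_5$, $u_3u_4$ and $v_2v_4$.

{\bf 2.} The first cop switches to $P_3=u_0u_1v_1v_3u_3u_2v_2$, keeping
$u_0u_1v_1v_3$ protected. We check that $P_3$ is taut for $Y_1$. A path through
$Y_1$ between two of the vertices $u_0,v_1,v_3,u_3,v_2$ has at least three
links. This leaves the pairs $(u_0,u_3)$, $(v_1,v_2)$ and $(u_0,v_2)$. They are
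4, 4 and 6 links apart on $P_3$, and 7, 7 and 6 links apart through $Y_1$. Now
the first cop alone confines the robber to~$Y_1$.

{\bf 3.} The second cop guards $P_4=u_9v_9v_7v_5u_5u_4$, which is a shortest
path within $Y_1$. The links $u_0u_9$, $v_1v_9$, $v_3v_5$ and $u_3u_4$ are
split off. The main component $Y_2$ contains the nodes
$v_4,v_6,v_8,u_6,u_7,u_8$. Its neighbors are $v_2\in P_3$ and
$u_4,u_5,v_7,u_9\in P_4$.

{\bf 4.} The first cop switches to $P_5=v_2v_4v_6u_6u_7$, keeping $v_2$
protected. This is a shortest path within $Y_2\cup\{v_2\}$. The links $u_4v_4$,
$u_5u_6$ and $v_7u_7$ are split off. The main component $Y_3$ is a tree
containing the nodes $u_8,v_8$. Its neighbors are $v_6,u_7\in P_5$ and
$u_9\in P_4$.

{\bf 5.} The second cop switches to $P_6=u_9u_8v_8$, keeping $u_9$ protected.
The links $v_6v_8$ and $u_7u_8$ are split off, and only the pendant path
remains. The second cop walks to $y$ and then along this path, while the first
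stays in~$H$.
\end{proof}

\subsection{The \RACE\ graphs}

The graph $G_t$ is shown in Fig.~\ref{fig:race}. Together with its vertices we
define their \emph{angles}, which are residues modulo $5a$. The direction of
increasing angle is called \emph{forward}. The index $i$ ranges over
$\{0,1,2,3,4,*\}$.

\begin{itemize}
\item The \emph{ring} $R$ is a cycle of length $5a$ whose vertices have the
angles $0,1,\ldots,5a-1$ in this order. Its vertices $p_0,\ldots,p_4$ with the
angles $0,a,\ldots,4a$ are the \emph{ports}; their indices are taken modulo~5.
Its vertex with angle $-2h$ is denoted by~$b$.

\item The \emph{bypass} $B$ is a new path of length $2h+1$ from $b$ to $p_0$.
Its inner vertices have the angles $-2h,-2h+1,\ldots,-1$. The one with angle
$-h$ is denoted by~$p_*$.

\item The \emph{outer cycle} $C$ has length $5a-1$. Its vertices have all
angles except $3a/2$, in cyclic order. Let $x_i$ be the vertex of $C$ with the
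same angle as~$p_i$.

\item The \emph{shortcut} $S$ is a new path of length $2a-2h$ from $x_3$ to
$x_0$. Its inner vertices have the angles $3a+1,\ldots,5a-2h-1$.

\item For each $i$ there is a copy $H_i$ of the haven with outer gate $x_i$.
Its inner gate $y_i$ is joined to $p_i$ by a new path of length $s_i$, the
\emph{spoke}, where
$$
s_0=a-h,\qquad s_4=a+h,\qquad s_1=s_2=s_3=s_*=a.
$$
The haven $H_i$ and its spoke form \emph{tunnel}~$i$. All vertices of this
tunnel have the angle of~$p_i$.
\end{itemize}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.88]
\draw[thick] (0,0) circle (1.5);
\draw[thick] (0,0) circle (4);
\draw[thick,dashed] (306:4) -- (313:5) arc (313:443:5) -- (90:4);
\draw[thick] (42:1.5) -- (66:2.1) -- (90:1.5);
\foreach \i/\w in {0/90,1/162,2/234,3/306,4/18}{
  \draw (\w:1.5) -- (\w:3);
  \draw[fill=gray!25] (\w:3.5) circle (0.5);
  \fill (\w:1.5) circle (2pt) (\w:3) circle (2pt) (\w:4) circle (2pt);
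  \node at (\w:1.12) {$p_{\i}$};
  \node at (\w+8:2.75) {$y_{\i}$};
  \node at (\w:3.5) {\small $H_{\i}$};}
\draw (66:2.1) -- (66:3);
\draw[fill=gray!25] (66:3.5) circle (0.5);
\fill (66:2.1) circle (2pt) (66:3) circle (2pt) (66:4) circle (2pt)
      (42:1.5) circle (2pt);
\node at (66:3.5) {\small $H_*$};
\node at (57:2.3) {$p_*$};
\node at (73:2.75) {$y_*$};
\node at (46:1.2) {$b$};
\node at (66:4.35) {$x_*$};
\node at (94:4.3) {$x_0$};
\node at (162:4.4) {$x_1$};
\node at (234:4.4) {$x_2$};
\node at (302:4.35) {$x_3$};
\node at (18:4.4) {$x_4$};
\node at (198:1.85) {$R$};
\node at (198:4.35) {$C$};
\node at (0:5.3) {$S$};
\draw[->] (120:0.5) arc (120:330:0.5);
\end{tikzpicture}
\caption{The \RACE\ graph, not to scale. The arrow points forward. The shortcut
$S$ is shorter than the arc of $C$ that it spans.}
\label{fig:race}
\end{figure}

The two gates of a haven lie on a common face, so $G_t$ is planar. It has
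maximum degree~5 and
$$
5a+2h+(5a-1)+(2a-2h-1)+(6a-6)+6(58t-10)=1500t-68
$$
vertices. We write $T=R\cup B$ for the inner part of $G_t$ and $O=C\cup S$ for
its outer part.

Every edge changes the angle by at most~1, with two exceptions. One edge of $C$
changes it by~2, and the last edge of $S$ changes it by $2h+1$. Edges of
tunnels do not change it. Hence we have the following facts, which will be used
for all estimates of distances.

\begin{lemma}\label{lem:paths}
\mbox{}
\begin{enumerate}
\item A path between $T$ and $O$ passes through a tunnel. This takes at least
$s_i+h$ edges for tunnel $i$, that is, $a$ edges for tunnel $0$ and at least
$a+h$ edges for the others. A path between two vertices of $T$ either stays in
$T$ or passes through two tunnels, and the same holds for~$O$.
\item Let the ends of a path be outside the interior of $S$, and let their
angles be at circular distance $\gamma$. Then the path contains all $2a-2h$
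edges of $S$ or has at least $\gamma-1$ edges outside the tunnels.
\end{enumerate}
\end{lemma}

\section{A winning strategy for two cops}\label{sec:cops}

\begin{theorem}\label{thm:cops}
Two cops can capture the robber on $G_t$.
\end{theorem}

\begin{proof}
Let $\pi$ map each vertex of $O$ to itself and every other vertex to the vertex
of $C$ with the same angle, where the angle $3a/2$ is replaced by $3a/2+1$.
This map is nonexpanding. Let $N$ be the union of $C$ and the tunnels, with the
vertices $p_i$ removed, and put $\rho=a-2h$. We say that a cop is \emph{on
station} if the robber is in $T$ and he is in $N$ within distance $\rho$ of
$\pi(r)$, measured in~$N$.

\begin{clm}\label{cl:start}
The cops can capture the robber or bring one of them on station.
\end{clm}

\begin{subproof}
The graph $O-x_0$ is a tree. Thus two cops, one of them waiting at $x_0$, can
catch the shadow $\pi(r)$ in $O$. One cop then stays on the shadow. If the
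robber is in $O$, she is captured, and if she is in $T$, this cop is on
station.

Otherwise she is inside some tunnel $i$ and the cop is at $x_i$. The other cop
joins him, and they play as in Lemma~\ref{lem:haven}, with the spoke as the
pendant path. Either they capture the robber, or at some point she reaches
$p_i$. At that moment one cop is in $H_i$, hence within distance $2h\le\rho$ of
$x_i=\pi(p_i)$.
\end{subproof}

From now on the cop on station is called the guard, and the other one the
chaser. Let $Z$ be the union of $T$ and the spokes.

\begin{clm}\label{cl:guard}
The guard has a strategy with the following properties.
\begin{enumerate}
\item If the robber enters an inner gate $y_i$, she is captured at once. In
particular, she never leaves~$Z$.
\item If from some round on she moves forward along $R$ in every round, she is
captured.
\end{enumerate}
\end{clm}

\begin{subproof}
The guard alternates between patrol and attack. In both modes he ensures the
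following condition:
\begin{equation}\label{eq:cover}
\text{whenever the robber is at $p_i$, the guard is within distance $s_i$ of
$y_i$.}
\end{equation}
If she then enters the spoke, he suspends his current mode and fixes a shortest
path from his position to $y_i$. When she is $k$ steps down the spoke, he is
$k$ steps along this path, or at its end if it is shorter. So he captures her
if she enters $y_i$. If she returns to $p_i$, he is back at his former position
and resumes his mode. It remains to describe his play while she is in~$T$.

\emph{Patrol.} The guard stays on station. If he is not on $C$, he steps
towards the outer gate of his tunnel, which brings him closer in $N$ to all
vertices of $C$. If he is on $C$, let $k$ be his signed distance along $C$ from
$\pi(r)$ after the robber's move, positive if he is ahead. Then $|k|\le\rho+1$,
and he moves so that this distance becomes $\min(k+1,\rho)$. Condition
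\eqref{eq:cover} holds because $\rho+h\le s_i$ for all~$i$.

\emph{Attack.} Let $q$ be the vertex of $R$ with angle $3a-\rho$. An attack
begins when the robber is at $q$ and the patrolling guard is at $x_3$. Let $J$
be the forward arc of $R$ from $q$ to $p_0$. Let $F$ be the path that runs from
$x_3$ along $S$ to $x_0$ and then through tunnel $0$ to $p_0$ by a shortest
way. Both paths have length $3a-2h$. When the robber is $k$ steps along $J$,
the guard is $k$ steps along~$F$.

When she is at $p_3$, he is within distance $\rho+h\le s_3$ of $y_3$. When she
is at $p_4$, he is at $x_0$, within distance $a+h=s_4$ of $y_4$. When she
arrives at $p_0$, he captures her. If she leaves $J$ backwards at $q$, he
resumes the patrol from~$x_3$.

She can also leave $J$ at $b$, where the guard is in tunnel $0$ at distance
$a-2h$ from $x_0$. When she is $k$ steps along the bypass, he is $k$ steps back
along $F$. If she returns to $b$, the attack goes on. If she reaches $p_*$,
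then $k=h+1$, and his distance from $x_*$ is $(a-3h-1)+h\le\rho$. He is on
station and resumes the patrol. This proves part~1.

Suppose now that the robber keeps running forward along $R$. If an attack is in
progress or begins, it ends with her capture. As long as the guard patrols, he
gets to $C$ and then gains one step on $\pi(r)$ in each lap, since $C$ is
shorter than $R$. Eventually he stays $\rho$ steps ahead, and an attack begins
when the robber next visits~$q$.
\end{subproof}

Let $\psi$ map each vertex of $Z$ to the vertex of $R$ with the same angle.
This map is nonexpanding. While the guard follows Claim~\ref{cl:guard}, the
chaser walks to $R$ and runs forward along it until he can step onto $\psi(r)$.
His forward distance to $\psi(r)$ never increases from one round to the next,
and it decreases whenever the robber fails to increase her angle.

If the chaser never reaches $\psi(r)$, then from some round on the robber
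increases her angle in every round. She can then use neither an edge of a spoke
nor the first edge of the bypass. So she eventually runs forward along $R$, and
the guard captures her.

If the chaser reaches $\psi(r)$, he stays on it. Now the robber is confined to
a component $Y$ of $Z-R$. This is a tree containing exactly one inner gate
$y_i$. The guard is within distance $d_Y(r,y_i)$ of $y_i$, since by part~1 of
Claim~\ref{cl:guard} he would capture her if she ran straight there. He walks
to $y_i$, protecting it on the way, and then pursues her in the tree $Y$. She
is captured by him, or she steps onto $R$ and is captured by the chaser.
\end{proof}

\section{The capture time of planar graphs}\label{sec:time}

We now give a strategy for the robber against two cops who play arbitrarily.

\subsection{Routes and threats}

The \emph{nodes} of $G_t$ are the nodes of the six havens and the five ports.
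(The vertices $b$ and $p_*$ are not nodes.) Each node has three \emph{routes},
which are paths to other nodes.

\begin{itemize}
\item The links at a node of a haven are routes of this node. The gates have
only two links.
\item The third route of $x_i$ follows $C$ backwards to the next outer gate.
\item The third route of $y_i$ follows the spoke to $p_i$ and then goes
backwards to the next port. For $i\ne*$ it follows $R$ to $p_{i-1}$. For $i=*$
it follows $B$ to $b$ and then $R$ to~$p_4$.
\item A port $p_i$ has the \emph{exit}, which is the spoke to $y_i$, and the
\emph{forward} and \emph{backward} routes, which are the arcs of $R$ to
$p_{i+1}$ and to~$p_{i-1}$.
\end{itemize}

\begin{lemma}\label{lem:routes}
\mbox{}
\begin{enumerate}
\item Let two routes of a node $z$ have ends $e,e'$ and lengths $\ell,\ell'$.
Then every path from $e$ to $e'$ in $G_t-z$ has length at least
$\ell+\ell'+2t$, unless these are the exit and the forward route of~$p_4$.
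\item Every route is a shortest path.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_{i\pm1}$ and $\ell_0=a$ if $i\ne*$, and let $p=p_4$ and $\ell_0=a-h+1$
if $i=*$. By Lemma~\ref{lem:paths}, $\ell_0=d(p_i,p)$. We first show that,
unless $i=4$ and $p=p_0$,
\begin{equation}\label{eq:around}
\parbox{0.8\textwidth}{every path from $x_i$ to $p$ that does not pass through
tunnel $i$ has length at least $s_i+\ell_0-2$.}
\end{equation}
Such a path passes through another tunnel and has at least $\ell_0-2$ edges
outside the tunnels. The tunnel contributes at least $s_i$ edges, except when
$i=4$ and it is tunnel~$0$. If $i=4$ and the path passes through tunnel $0$
only, then it ends with a path in $T$ from $p_0$ to $p=p_3$. Its length is then
at least $3a\ge s_4+\ell_0$.

{\bf 1.} We distinguish five cases.

\emph{Two links.} A path inside the haven has at least three links, because the
dodecahedron has girth~5. A path that leaves the haven contains its spoke. In
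both cases the length is at least $6t=\ell+\ell'+2t$.

\emph{A link and the third route of $x_i$.} Here $\ell+\ell'+2t\le a+4t$. The
path contains the spoke of $H_i$ and passes through another tunnel, so it has
length at least $2a-h$.

\emph{A link and the third route of $y_i$.} Here
$\ell+\ell'+2t=s_i+\ell_0+4t$. The path needs at least $6t$ edges to get from
the end of the link to $x_i$, and \eqref{eq:around} applies to the rest.

\emph{The exit and another route of $p_i$.} Here $\ell+\ell'+2t=s_i+\ell_0+2t$.
The path needs at least $8t$ edges to get from $y_i$ to $x_i$, and
\eqref{eq:around} applies to the rest.

\emph{The forward and the backward route of $p_i$.} Here
$\ell+\ell'+2t=2a+2t$. A path in $T-p_i$ has length at least $3a$. Any other
path passes through two tunnels and has at least $2a-2h$ further edges.

{\bf 2.} For links this follows from the girth, and for arcs of $R$ and $C$,
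which have length at most $a$, from Lemma~\ref{lem:paths}. A path from $y_i$ to
$p_i$ other than the spoke crosses $H_i$ and passes through another tunnel, so
it has length at least $h+a\ge s_i$. A path from $y_i$ to the end of its third
route either starts with the spoke and has length at least $s_i+\ell_0$, or it
starts with a link and is longer than the route by part~1.
\end{proof}

Let the robber be at a node $z$, about to move, and let a cop be at $v\ne z$.
His \emph{margin} is $m=\min(t,d(v,z))$. He is \emph{close} if $m<t$. He
\emph{threatens} a route of $z$ with end $e$ and length $\ell$ if
$$
d(v,e)<\ell+m.
$$
The point of this definition is the following observation. Suppose that the
robber runs along any path of length $\ell$ to $e$, and a cop starts at
distance at least $\ell+m$ from $e$, where $m\ge1$. Then his distance from $e$
always exceeds her remaining way by at least $m$. He cannot capture her, he
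does not visit $e$ in the meantime, and he is at distance at least $m$ when she
is about to move on from $e$. In particular, \emph{a cop's margin does not
decrease if the robber takes a route that he does not threaten}.

\begin{lemma}\label{lem:threat}
A cop threatens at most one route of $z$, with one exception. If $z=p_4$, he
may threaten the exit and the forward route. In this case he does not threaten
the backward route and is at distance less than $t$ from~$x_0$.
\end{lemma}

\begin{proof}
If a cop at $v$ threatens a route with end $e$, then $d(v,e)<d(v,z)+d(z,e)$ by
part~2 of Lemma~\ref{lem:routes}. Hence every shortest path from $v$ to $e$
avoids $z$. Two threatened routes therefore give a walk from $e$ to $e'$ in
$G_t-z$ of length less than $\ell+\ell'+2t$. By part~1 of that lemma, they are
the exit and the forward route of~$p_4$.

In this case we have paths in $G_t-p_4$ from $v$ to $y_4$ and to $p_0$ of
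lengths less than $a+h+t$ and $a+t$, respectively. Their union contains a path
from $y_4$ to $p_0$ of length less than $2a+h+2t$. That path crosses $H_4$,
passes through another tunnel, and has at least $a-1$ edges outside the
tunnels. The other tunnel must be tunnel $0$, since $h-1\ge2t$. Thus $x_0$ lies
on one of the two paths from $v$. In $G_t-p_4$, the vertex $x_0$ has distance
$a+h$ from $y_4$ and distance $a$ from $p_0$. It follows that $d(v,x_0)<t$.
\end{proof}

\subsection{A strategy for the robber}

Any two havens are at distance at least $h$. So the robber can start at a node
that is at distance more than $t$ from both cops. After their first move both
margins are equal to $t$. She then runs from node to node without ever waiting.
We call each such trip a \emph{leg}. She follows the rules below as long as
both margins are at least~2.

If some route is threatened by neither cop, she takes such a route. At a port
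she prefers the exit whenever it is not threatened.

If all three routes are threatened, we speak of an \emph{emergency}. By
Lemma~\ref{lem:threat}, she is then at $p_4$. One cop, the \emph{blocker}, is
at distance less than $t$ from $x_0$. The other cop, the \emph{follower},
threatens the backward route and no other. In an emergency the robber runs
forward to $b$ and proceeds as follows.

\begin{itemize}
\item If the blocker is now at distance at least $2h+t$ from $p_0$, she
continues along $R$ to~$p_0$.
\item Otherwise she makes a \emph{detour}. She follows the bypass to $p_*$. If
the blocker is now at distance at least $a+t$ from $y_*$, she takes the spoke
to $y_*$. If not, she continues along the bypass to~$p_0$.
\end{itemize}

\begin{lemma}\label{lem:margin}
If both margins are at least $2$ at the beginning of a leg, then the robber is
not captured during this leg. Neither margin decreases, except that a detour
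may decrease the margin of the follower by~$1$.
\end{lemma}

\begin{proof}
Only emergencies have to be considered.

At the beginning of the leg the blocker is at distance more than $a-t$ from
$T$. The robber needs $a-2h$ rounds to get to $b$ and $a-h+1$ rounds to get to
$p_*$. During this time he remains at distance more than $h-t-1\ge t$ from $T$.
If she then runs from $b$ along $R$, or from $p_*$ to $y_*$, he has margin $t$
at her arrival by the choice of her way. Suppose that she runs from $p_*$ to
$p_0$. Then he starts at distance less than $a+t$ from $y_*$, and it suffices
to show that he is at distance at least $h+t$ from $p_0$. Assume otherwise. As
he is at distance at least $t$ from $p_*$, while $d(p_*,y_*)=a$ and
$d(p_*,p_0)=h$, his shortest paths to $y_*$ and $p_0$ avoid $p_*$. This gives a
path from $y_*$ to $p_0$ in $G_t-p_*$ of length less than $a+h+2t$. But such a
path crosses $H_*$, passes through another tunnel, and has at least $h-1$ edges
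outside the tunnels. Its length is at least $a+2h-1$, a contradiction.

Let the follower be at $v$ with margin $m\ge2$ at the beginning of the leg. We
have $d(v,p_0)\ge a+m$. The robber's way to $p_0$ has length $a$ along $R$ and
length $a+1$ along the bypass. So his margin at $p_0$ is at least $m$ and at
least $m-1$, respectively. Her way to $y_*$ has length $2a-h+1$, and it remains
to show that $d(v,y_*)\ge2a-h+m$.

Since $d(v,p_3)<a+t$, the vertex $v$ is not in tunnel $*$. A shortest path from
$v$ to $y_*$ enters this tunnel at $p_*$ or at $x_*$. In the first case its
length is at least $d(v,p_0)-h+a\ge2a-h+m$. For the second case, note that
$d(p_3,x_*)\ge3a-h-1$. Indeed, a path from $p_3$ to $x_*$ passes through a
tunnel, and outside the tunnels it has either at least $2a-h-1$ edges, or all
edges of $S$ and at least $h-1$ more. Hence
$d(v,x_*)+h\ge(3a-h-1)-(a+t)+h\ge2a-h+t$.
\end{proof}

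A leg that ends at a port is \emph{forward} if it leads from $p_i$ to
$p_{i+1}$, possibly along the bypass. Otherwise it is the backward route of a
port or the third route of an inner gate, and we call it \emph{backward}. The
next lemma says that a cop who stays close is behind the robber.

\begin{lemma}\label{lem:behind}
Let a leg end at a port, and let a cop be close both at its beginning and at
its end. At the end he threatens the backward route if the leg was forward, and
the forward route if the leg was backward.
\end{lemma}

\begin{proof}
Let the leg have length $\ell$ and lead from $z$ to $z'$. The cop does not
visit $z'$ during the leg, by the observation preceding Lemma~\ref{lem:threat}.
(In an emergency he is the follower, since he is close.) Consider the walk that
goes from $z$ to his initial position, then along his trail to his final
position $v'$, and then to $z'$ by a shortest path. It has length at most
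$\ell+2t-2$ and contains a path $W$ from $z$ to $z'$ with the same last edge.

If $z$ is an inner gate, then $W$ starts with the spoke, because by part~1 of
Lemma~\ref{lem:routes} a path starting with a link is too long. In this case
remove the spoke from $W$. Now $W$ joins two vertices of $T$ and has length
less than $a+2t$. Hence it stays in $T$ and approaches $z'$ from the same side
as the robber. There is no other branching vertex within distance $t$ of a
port, so $v'$ lies on $R$ or $B$ on this side of $z'$, at distance $m\ge1$ from
it, where $m$ is the new margin. The next port on this side is at distance at
most $a+1-m<a+m$ from~$v'$.
\end{proof}

\subsection{The lower bound}

The cops can make progress only by forcing detours. We show that they cannot do
so often without giving up the progress already made.

\begin{lemma}\label{lem:rare}
Suppose that the same cop is close at all nodes that the robber visits from the
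beginning of one detour to the beginning of the next. Then at least $14ta$
rounds pass between these detours.
\end{lemma}

\begin{proof}
Call this cop the chaser and the other one the guard. In every emergency during
the period under consideration the chaser is the follower, since he is too
close to $p_4$ to be the blocker.

\begin{clm}\label{cl:forward}
The first detour ends at $p_0$, and all legs up to the second detour are
forward. At each port on the way, the guard threatens the exit.
\end{clm}

\begin{subproof}
Suppose that the robber arrives at a port by a backward leg. By
Lemma~\ref{lem:behind}, the chaser threatens the forward route. Then there is
no emergency, as the follower never threatens this route. So she takes the
backward route or the exit, and the next port that she visits is again reached
by a backward leg. By induction the second detour never takes place, a
contradiction.

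Thus she makes no backward leg. In particular, she does not enter a haven,
since she could return to a port only by such a leg. At every port the exit is
therefore threatened, for otherwise she would take it. By
Lemma~\ref{lem:behind} the chaser threatens the backward route, and by
Lemma~\ref{lem:threat} he threatens no other.
\end{subproof}

Number the robber's visits to ports by $j=0,1,\ldots,M$, starting at the end of
the first detour and ending with the next emergency. Visit $j$ takes place at
$p_{j\bmod5}$, and consecutive visits are $a$ rounds apart. It suffices to
prove that $M\ge14t$.

Let $g_j$ be the position of the guard at visit $j$. His \emph{lead}
$\lambda_j$ is the angle of $g_j$ minus the angle of the robber, represented by
an integer in $(-5a/2,5a/2]$. Put
$$
\Lambda=a-2h-t.
$$
When the robber was at $b$ in the first detour, the guard was at distance less
than $2h+t$ from $p_0$. She arrived at $p_0$ after $2h+1$ more rounds, so
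$d(g_0,p_0)\le4h+t<a$. At such a distance from $p_0$ there is no vertex of $O$,
and hence
\begin{equation}\label{eq:initial}
\lambda_0\le4h+t=\Lambda-14t.
\end{equation}
At visit $M$ the robber has angle $4a$ and $d(g_M,x_0)<t$. Even if $g_M$ lies
on the shortcut, its angle is less than $2h+t$ behind that of $x_0$. Hence
\begin{equation}\label{eq:final}
\lambda_M>\Lambda.
\end{equation}

\begin{clm}\label{cl:lead}
If $j<M$ and $\lambda_j\le\Lambda$, then
$\lambda_{j+1}\le\max(\lambda_j+1,0)$.
\end{clm}

\begin{subproof}
Let $i=j\bmod5$. By Claim~\ref{cl:forward}, $d(g_j,y_i)<s_i+t$. Therefore $g_j$
is in tunnel $i$, or $d(g_j,p_i)<t$, or
\begin{equation}\label{eq:near}
d(g_j,x_i)<s_i-h+t\le a+t.
\end{equation}
A path with $k$ edges changes the angle by at most $k+2h+1$. It follows that
$|\lambda_j|\le a+2h+t=81t$, and the same holds for $\lambda_{j+1}$.

Fix a shortest path from $g_j$ to $g_{j+1}$. It has at most $a$ edges. Let
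$\delta$ be the sum of the signed changes of angle along it, so that
$|\delta|\le a+2h+1\le81t$. The difference $\lambda_{j+1}-(\lambda_j+\delta-a)$
is a multiple of $5a=320t$ and has absolute value at most $307t$. Thus
$$
\lambda_{j+1}=\lambda_j+\delta-a.
$$
If the path does not traverse the last edge of $S$ towards $x_0$, then
$\delta\le a+1$, and we are done.

Suppose that it does. As $S$ is longer than $a$, the vertex $g_j$ is an inner
vertex of $S$. If $k$ is its distance from $x_3$ along $S$, then
$a-2h\le k<2a-2h$, and its angle is $3a+k$. Moreover, \eqref{eq:near} holds. We
go through the values of~$i$.
\begin{itemize}
\item If $i\in\{1,2\}$, then both ends of $S$ are at distance at least $a$ from
$x_i$. This contradicts \eqref{eq:near}, where $s_i-h+t<a$.
\item If $i=3$, then $\lambda_j=k>\Lambda$, contrary to the assumption.
\item If $i=4$, then both ends of $S$ are at distance $a$ from $x_4$. By
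\eqref{eq:near}, $g_j$ is at distance less than $t$ from an end of $S$, which
must be $x_0$. Then $k>2a-2h-t$ and $\lambda_j=k-a>\Lambda$, again contrary to
the assumption.
\item If $i=0$, then $\lambda_j=k-2a\le-2h-1$. Since $\delta\le a+2h+1$, we get
$\lambda_{j+1}\le0$.
\end{itemize}
This proves the claim.
\end{subproof}

By \eqref{eq:initial} and Claim~\ref{cl:lead}, we have
$\lambda_j\le4h+t+j\le\Lambda$ for all $j\le\min(M,14t)$. Now \eqref{eq:final}
gives $M>14t$.
\end{proof}

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}
\item For every $t\ge4$, the planar graph $G_t$ has $1500t-68$ vertices, cop
number~$2$, and capture time at least $896\,t^2(t-3)$.
\item For every sufficiently large $n$ there is a planar graph with $n$
vertices, maximum degree~$5$, cop number~$2$, and capture time greater than
$n^3/(4\cdot10^6)$. All these graphs are subdivisions of one fixed graph.
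\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1.} Against a single cop the robber always has an unthreatened route by
Lemma~\ref{lem:threat}, so she is never captured. Together with
Theorem~\ref{thm:cops}, this gives $c(G_t)=2$.

Let her play the above strategy against two cops. By Lemma~\ref{lem:margin},
she is not captured before she visits a node at which some cop has margin~1.
Consider the first such visit, and the last earlier visit at which this cop had
margin $t$. Between them she makes at least $t-1$ detours, again by
Lemma~\ref{lem:margin}. The cop is close at all nodes from the end of the first
of these detours on. Lemma~\ref{lem:rare} therefore applies to at least $t-3$
pairs of consecutive detours. Hence the game lasts at least
$(t-3)\cdot14t\cdot64t$ rounds.

{\bf 2.} Let $t=\lfloor(n+67)/1500\rfloor$, and attach a pendant path to $G_t$
at $p_1$ so that the graph has exactly $n$ vertices. Collapsing this path to
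$p_1$ is a nonexpanding map onto $G_t$. The robber can stay in $G_t$ and play
against the images of the cops, so the lower bounds of part~1 remain valid. Two
cops still win. They catch her shadow in $G_t$, and if she is then on the
pendant path, the cop at $p_1$ walks along it. Finally,
$896/1500^3>1/(4\cdot10^6)$.
\end{proof}

\begin{corollary}\label{cor:planar}
The maximum capture time of a planar graph with $n$ vertices is $\Theta(n^3)$.
Among planar graphs with cop number $1$, $2$ and $3$, the maximum is
$\Theta(n)$, $\Theta(n^3)$ and $\Theta(n)$, respectively.
\end{corollary}

\begin{proof}
The upper bounds are given by Theorem~\ref{thm:upper}, and the cubic lower
bound by Theorem~\ref{thm:main}. For the linear lower bounds take a path, and a
dodecahedron with a pendant path. The latter has cop number~3, since the
dodecahedron does~\cite{AF}. Both graphs have linear diameter, so the robber
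can start at linear distance from all cops and wait.
\end{proof}

\section{Conclusion and further questions}

Planarity does not shorten the game of two cops by more than a constant factor,
and neither do bounded degree and bounded treewidth. By part~3 of
Theorem~\ref{thm:upper}, which holds for all graphs, the bound $\Theta(n^3)$
for cop number~2 carries over to every fixed surface. We have made no attempt
to optimize the constant in Theorem~\ref{thm:main}. For cop number~3 we have
only noted the order of magnitude, and whether the constant in the bound $2n$
of~\cite{PT} is optimal remains open.

Two cops suffice on every graph of treewidth at most~3~\cite{JKT}. Our havens
have larger treewidth, and they are essential for the robber's strategy. Can
the capture time be superlinear for treewidth 2 or~3?

Finally, one can ask for a counter with more digits. Is the bound $O(n^{k+1})$
tight for subdivisions of a fixed graph when $k\ge3$? Since three cops suffice
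on the torus~\cite{Lehner}, the first natural case is whether toroidal graphs
can have capture time $\Omega(n^4)$.

\begin{thebibliography}{99}

\bibitem{Quilliot}
Quilliot, A.:
Jeux et pointes fixes sur les graphes.
Th\`ese de 3\`eme cycle, Universit\'e de Paris VI (1978)

\bibitem{NW}
Nowakowski, R., Winkler, P.:
Vertex-to-vertex pursuit in a graph.
Discrete Mathematics \textbf{43} (1983) 235--239

\bibitem{AF}
Aigner, M., Fromme, M.:
A game of cops and robbers.
Discrete Applied Mathematics \textbf{8} (1984) 1--12

\bibitem{BGHK}
Bonato, A., Golovach, P., Hahn, G., Kratochv\'il, J.:
The capture time of a graph.
Discrete Mathematics \textbf{309} (2009) 5588--5595

\bibitem{Gavenciak}
Gaven\v{c}iak, T.:
Cop-win graphs with maximum capture-time.
Discrete Mathematics \textbf{310} (2010) 1557--1563

\bibitem{BI}
Berarducci, A., Intrigila, B.:
On the cop number of a graph.
Advances in Applied Mathematics \textbf{14} (1993) 389--403

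\bibitem{BEUW}
Brandt, S., Emek, Y., Uitto, J., Wattenhofer, R.:
A tight lower bound for the capture time of the Cops and Robbers game.
Theoretical Computer Science \textbf{839} (2020) 143--163

\bibitem{Kinnersley}
Kinnersley, W.B.:
Bounds on the length of a game of Cops and Robbers.
Discrete Mathematics \textbf{341} (2018) 2508--2518. arXiv:1706.08379

\bibitem{BPPR}
Bonato, A., P\'erez-Gim\'enez, X., Pra{\l}at, P., Reiniger, B.:
The game of Overprescribed Cops and Robbers played on graphs.
Graphs and Combinatorics (2017) 801--815. arXiv:1611.07592

\bibitem{PT}
Pisantechakool, P., Tan, X.:
On the capture time of cops and robbers game on a planar graph.
In: Proc. COCOA'16. (2016) 3--17

\bibitem{Mehrabian}
Mehrabian, A.:
The capture time of grids.
Discrete Mathematics \textbf{311} (2011) 102--105

\bibitem{BM}
Bonato, A., Mohar, B.:
Topological directions in Cops and Robbers.
Journal of Combinatorics \textbf{11} (2020) 47--64. arXiv:1709.09050

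\bibitem{BV}
Berkholz, C., Verbitsky, O.:
On the speed of constraint propagation and the time complexity of arc
consistency testing.
Journal of Computer and System Sciences \textbf{91} (2018) 104--114

\bibitem{HJUZ}
Ha, M.T., Jungeblut, P., Ueckerdt, T., \.Zyli\'nski, P.:
Primal-dual cops and robber.
Computing in Geometry and Topology \textbf{3}(2) (2024). arXiv:2301.05514

\bibitem{JKT}
Joret, G., Kami\'nski, M., Theis, D.O.:
The cops and robber game on graphs with forbidden (induced) subgraphs.
Contributions to Discrete Mathematics \textbf{5}(2) (2010) 40--51

\bibitem{Lehner}
Lehner, F.:
On the cop number of toroidal graphs.
Journal of Combinatorial Theory, Series B \textbf{151} (2021) 250--262

\end{thebibliography}

\end{document}
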